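\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tM}{\widetilde M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\e}{\mathbf e}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1}\par\nopagebreak}

\title{Conservation laws for twist maps\\ without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symplectic twist map without conjugate points on the cotangent bundle of any closed manifold is shown to conserve an energy, together with momenta attached to the centre of the fundamental group. These quantities are single-valued on a residual set, and on hyperbolic surfaces the energy is a continuous first integral. Hopf rigidity for potentials is also extended beyond the torus.
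\end{abstract}

\section{Introduction and results}

This paper shows that the absence of conjugate points imposes conservation laws on a twist map, whatever its configuration manifold may be. No symmetry is assumed, and the map need not come from an autonomous flow. On tori the phase space is known to be foliated by invariant Lagrangian graphs. This is due to Heber \cite{He} for geodesic flows, to Arcostanzo, Arnaud, Bolle and Zavidovique \cite{AABZ} for Tonelli flows, and to Cheng--Sun \cite{CSu} and Arcostanzo \cite{A} for twist maps. The starting point there is that the periodic orbits of each homotopy class fill the torus, and this fails on hyperbolic manifolds.

Bialy and MacKay \cite[Section 4]{BM} asked what the absence of conjugate points implies for twist maps over other manifolds, and over hyperbolic ones in particular. Our answer replaces periodic orbits by an exchange of time and displacement between distant parts of a recurrent orbit. The closest earlier work known to us on general manifolds concerns the axes of deck transformations for geodesic flows \cite{CS,IK}.

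We also extend the rigidity theory which goes back to Hopf \cite{Ho} and Burago--Ivanov \cite{BI}. On tori, potentials without conjugate points are trivial for Newton equations \cite{BP,B} and for Frenkel--Kontorova chains \cite{BM}. We prove the second statement on every closed manifold, and the first on every surface and every negatively curved manifold.

Here is the setting. Let $M$ be a closed connected Riemannian manifold of dimension $d\ge1$, with universal cover $\tM$, deck group $\Gamma$ and distance $\rho$ on $\tM$. A {\em generating function} is a $C^2$ function $S:\tM\times\tM\to\R$ such that
\begin{enumerate}
\item[(i)] $S(\gamma x,\gamma y)=S(x,y)$ for all $\gamma\in\Gamma$;
\item[(ii)] $(x,y)\mapsto(x,-\partial_1S)$ and $(x,y)\mapsto(y,\partial_2S)$ are $C^1$ diffeomorphisms onto $T^*\tM$;
\item[(iii)] $S(x,y)/\rho(x,y)\to\infty$ as $\rho(x,y)\to\infty$.
\end{enumerate}
On the torus, (ii) and (iii) follow from the uniform twist condition of \cite{BM}. The rule $(x,-\partial_1S)\mapsto(y,\partial_2S)$ descends to a symplectic diffeomorphism $T$ of $T^*M$, the {\em twist map}.

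Given generating functions $S_n$, the {\em action} of a chain $x_i,\dots,x_j$ in $\tM$ is $\sum_{n=i}^{j-1}S_n(x_n,x_{n+1})$. Orbits of the maps $T_n$ lift to {\em extremals}, that is, to solutions of
\begin{equation}\label{EL}
\partial_2S_{n-1}(x_{n-1},x_n)+\partial_1S_n(x_n,x_{n+1})=0 .
\end{equation}

\noindent{\em Definition.} There are {\em no conjugate points} if every finite segment of every extremal is a non-degenerate critical point of the action with fixed ends.

\medskip
\noindent{\em Example.} If the metric has no conjugate points and $V_n\in C^2(M)$, then $S_n=\frac12\rho(x,y)^2+V_n(x)$ is a generating function. This is the {\em Frenkel--Kontorova chain} on $M$. The map $T_n$ is a kick by $dV_n$ followed by the time-one geodesic flow.

\medskip
In the first two theorems $S_n=S$ does not depend on $n$. Write $A_N(x,y)$ for the least action of a chain with $N\ge1$ steps from $x$ to $y$. Fix a central subgroup $Z\cong\Z^k$ of $\Gamma$, where $k=0$ is allowed. Put $G=\Z\times Z$, written additively, and $\e=(1,\mathrm{id})$. Let $z\in T^*M$ have the extremal $\{x_n\}$. For $i<j$ and $\sigma=(n,\zeta)\in G$ with $j-i+n\ge1$, set
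\begin{equation}\label{Delta}
\Delta_{ij}(z,\sigma)=A_{j-i+n}(x_i,\zeta x_j)-A_{j-i}(x_i,x_j).
\end{equation}
As $\zeta$ is central, this does not depend on the lift. Define
\begin{equation}\label{H}
\cH(z)=\{h\in\mathrm{Hom}(G,\R):\ h(\sigma)\le\Delta_{ij}(z,\sigma)\ \text{for all such }i,j,\sigma\}.
\end{equation}
We call $-h(\e)$ the {\em energy} and $h|_Z$ the {\em momentum} of $h$. For free motion on the flat torus with $Z=\Z^d$, the only element of $\cH(x,p)$ is $h(n,\zeta)=p\cdot\zeta-n|p|^2/2$.

\begin{theorem}\label{T1}
Let $T$ be a twist map of $T^*M$ without conjugate points.
\begin{enumerate}
\item The orbits starting in any compact set remain in a compact set for all times.
\item For every $z$ the set $\cH(z)$ is non-empty, compact and convex, and $\cH(Tz)=\cH(z)$. It depends upper semicontinuously on $z$, and its energies tend to $+\infty$ as $z\to\infty$.
\item For every $\sigma\in G\setminus\{0\}$ and $c\in\R$, the closed invariant set
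\[
\cN(\sigma,c)=\{z:\ h(\sigma)=c\ \text{for some }h\in\cH(z)\}
\]
is nowhere dense. On an invariant dense $G_\delta$ set, $\cH(z)$ is a single point.
\end{enumerate}
\end{theorem}

Thus $T^*M$ is covered by the compact, invariant, nowhere dense energy levels $\cN(\e,c)$. In particular no orbit is dense in an open set. On surfaces more is true.

\begin{theorem}\label{T2}
Let $M$ be a closed surface of negative Euler characteristic, and let $T$ be a twist map of $T^*M$ without conjugate points. Then $\cH(z)$ is a single point for every $z$. Its energy $E:T^*M\to\R$ is a continuous proper first integral of $T$ which is constant on no non-empty open set.
\end{theorem}

We turn to rigidity. The next result is proved in \cite{BM} for the flat torus, when the sequence $V_n$ is periodic or has finitely many non-constant terms.

\begin{theorem}\label{T3}
Let $M$ be a closed Riemannian manifold without conjugate points, and let $V_n\in C^2(M)$, $n\in\Z$, be arbitrary. If the Frenkel--Kontorova chain has no conjugate points, then every $V_n$ is constant.
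\end{theorem}

In continuous time consider the Newton equation
\begin{equation}\label{Newton}
\nabla_t\dot x=-\nabla V(x,t),\qquad V\in C^\infty(M\times\R/\Z).
\end{equation}

\begin{theorem}\label{T4}
Suppose that $d=2$, or that $d\ge3$ and almost every geodesic is equidistributed in $M$. If {\rm(\ref{Newton})} has no conjugate points, then $V$ depends on $t$ only.
\end{theorem}

The hypothesis on the metric holds whenever its geodesic flow is ergodic, for instance in negative curvature.

Section 2 collects four lemmas, and the theorems are proved in Section 3. The last section describes what is left open.

\section{Minimal chains}

We begin by showing that extremals are global minimizers. For tori this is observed in \cite{BM}, and the argument is the same here.

\begin{lemma}\label{L1}
If there are no conjugate points, every extremal segment is the unique minimizer of the action with its ends and its number of steps. For $i<j$ the pair $(x_i,x_j)$ is a global $C^1$ coordinate on the space of extremals.
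\end{lemma}

\pf{Lemma \ref{L1}}
By (ii) the extremals are parametrized by the connected manifold $\tM\times\tM$. The Hessian of the segment $x_i,\dots,x_j$ never degenerates, so its index is constant. By (iii) the action with fixed ends is proper and bounded below. Hence minimizers exist and the index is zero.

Thus all critical points of the action with fixed ends are strict local minima. Their basins under the descending gradient flow are open, disjoint and cover a connected manifold, so there is just one of them. It depends $C^1$ smoothly on the ends by the implicit function theorem. $\Box$

\medskip
For the rest of this section $S_n=S$. The next lemma says that it pays to subdivide a long step.

\begin{lemma}\label{L2}
As $\rho(x,y)\to\infty$, both
\[
\min_{\rho(x,x')\le1}S(x',y)-S(x,y)\qquad\text{and}\qquad A_2(x,y)-A_1(x,y)
\]
tend uniformly to $-\infty$.
\end{lemma}

\pf{Lemma \ref{L2}}
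The first map in (ii) induces a homeomorphism of $(\tM\times\tM)/\Gamma$ onto $T^*M$. Therefore $|\partial_1S|\to\infty$ uniformly as $\rho\to\infty$. To obtain $x'$, follow the descending gradient line of $S(\cdot,y)$ from $x$ for unit length. The second assertion follows because $S(x,x')$ is bounded. $\Box$

\medskip
The following is the discrete form of an argument of Croke and Schroeder \cite{CS}; see also \cite{IK}.

\begin{lemma}\label{L3}
Suppose there are no conjugate points. For $\alpha\in\Gamma$ define $W:\tM^N\to\R$ by
\[
W(y_0,\dots,y_{N-1})=\sum_{i=0}^{N-1}S(y_i,y_{i+1}),\qquad y_N=\alpha y_0 .
\]
Then every non-empty set $\{W<a\}$ is path connected.
\end{lemma}

\pf{Lemma \ref{L3}}
Extend configurations by $y_{i+N}=\alpha y_i$. A critical point $\mathbf y$ then becomes an extremal. Given another configuration $\mathbf y'$, replace the interior points of $y_0,\dots,y_{mN}$ by those of $\mathbf y'$. Lemma \ref{L1} gives $mW(\mathbf y)\le mW(\mathbf y')+O(1)$ as $m\to\infty$. Hence every critical point is a global minimum.

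The function $W$ is invariant under the centralizer of $\alpha$, and each set $\{W\le b\}$ is compact modulo this group. Indeed, the steps are bounded on this set. If $\gamma\in\Gamma$ takes $y_0$ into a fixed compact fundamental domain, then $\gamma\alpha\gamma^{-1}$ belongs to a finite set, so $\gamma$ lies in one of finitely many cosets of the centralizer.

Consequently the descending gradient flow exists for all positive times, and $|\nabla W|$ is bounded away from zero on $\{a\le W\le b\}$ when $a>\min W$. The flow therefore carries any path into $\{W<a\}$ in finite time. If the ends of the path lie in this set, they stay in it. $\Box$

\medskip
Finally we need a borderline case of Sard's theorem. It is known, see \cite{Ba} and its use for Aubry sets in \cite{FFR}, and we include the short proof.

\begin{lemma}\label{L4}
Let $C\subset\R^2$ be compact, and let $w:C\to\R$ satisfy $|w(y)-w(y')|\le K|y-y'|^2$. Then $w(C)$ has measure zero.
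\end{lemma}

\pf{Lemma \ref{L4}}
Suppose the inequality holds with a constant $K'$ for all sufficiently close pairs in a subset $B\subset C$. Covering $B$ by small squares gives $|w(B)|\le2K'|B|$ for the outer measures. So it suffices to consider the density points of $C$.

Let $y$ be a density point and fix an integer $m$. If $y'\in C$ is close enough to $y$, the points which divide $[y,y']$ into $m$ equal parts lie within $|y-y'|/m$ of $C$. Summing along the resulting points of $C$ gives
\[
|w(y)-w(y')|\le 9K|y-y'|^2/m .
\]
The density points are thus an increasing union of sets $B$ with $K'=9K/m$. Their image has outer measure at most $18K|C|/m$, and $m$ is arbitrary. $\Box$

\section{Proofs of the theorems}

\pf{Theorem \ref{T1}}
By Lemma \ref{L1}, $\Delta_{ij}$ is continuous in $z$, and the last term of (\ref{Delta}) is the action of $x_i,\dots,x_j$ itself. So $\Delta_{ij}(z,\sigma)$ is the cost of the following surgery: replace this segment by the minimal chain with $j-i+n$ steps from $x_i$ to $\zeta x_j$, and move all later points by $\zeta$. Performing one or two such surgeries inside a longer segment gives
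\begin{align}
\Delta_{i'j'}(z,\sigma)&\le\Delta_{ij}(z,\sigma) &&(i'\le i<j\le j'),\label{mono}\\
\Delta_{ij'}(z,\sigma+\tau)&\le\Delta_{ij}(z,\sigma)+\Delta_{i'j'}(z,\tau) &&(i<j\le i'<j').\label{sub}
\end{align}
We also have $\Delta_{ij}(z,0)=0$ and $\Delta_{i+m,j+m}(z,\sigma)=\Delta_{ij}(T^mz,\sigma)$.

\smallskip
1. Remove a step from the window $[0,2]$ and add one to the window $[j,j+1]$, where $j\ne0,1$. By (\ref{sub}),
\[
\Delta_{01}(T^jz,\e)\ge-\Delta_{02}(z,-\e).
\]
The right side is bounded when $z$ lies in a compact set. By Lemma \ref{L2} the points $T^jz$ then lie in a compact set independent of $j$.

It follows that $T^*M$ is a union of invariant, relatively compact open sets. Since $T$ preserves volume, forward recurrent points are dense.

\smallskip
2. The set $\cH(z)$ is convex and invariant, and the graph of $\cH$ is closed. For each $\sigma$ and large $j$, its elements satisfy
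\[
-\Delta_{0j}(z,-\sigma)\le h(\sigma)\le\Delta_{0j}(z,\sigma).
\]
So $\cH$ is locally bounded, hence compact-valued and upper semicontinuous. The energies are at least $-\Delta_{01}(z,\e)$, which tends to $+\infty$ by Lemma \ref{L2}.

The set of $z$ with $\cH(z)\ne\emptyset$ is therefore closed, and it suffices to show that it contains every forward recurrent point. For such a point put
\[
\phi(\sigma)=\inf_{i,j}\Delta_{ij}(z,\sigma).
\]
Take any two windows, and choose $m_l\to\infty$ with $T^{m_l}z\to z$. Shifted by $m_l$, the second window eventually lies to the right of the first, and its cost converges to the original cost. Hence (\ref{sub}) gives $\phi(\sigma+\tau)\le\phi(\sigma)+\phi(\tau)$. Since $\phi(0)=0$, the function $\phi$ is finite.

The limit $\lim_{m\to\infty}\phi(m\sigma)/m$ is then finite, subadditive, positively homogeneous and at most $\phi(\sigma)$. It extends to a sublinear function on $G\otimes\R=\R^{k+1}$. By the Hahn--Banach theorem it dominates a linear function $h$, and $h\in\cH(z)$.

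\smallskip
3. Fix $\sigma=(n,\zeta)\ne0$. By (\ref{mono}) and part 2, the limit
\[
\omega(z)=\lim_{N\to\infty}\Delta_{0N}(z,\sigma)
\]
is a locally bounded Borel function with $\omega\circ T^{-1}\le\omega$. Integration over invariant relatively compact sets shows that $\omega(T^{-1}z)=\omega(z)$ almost everywhere. Moreover, for almost every $z$,
\begin{equation}\label{aper}
x_{N+n}\ne\zeta x_N\qquad\text{for all }N .
\end{equation}
For $n\ne0$ this follows from the last assertion of Lemma \ref{L1}. For $n=0$ it holds because $\zeta$ has no fixed points. We show that a point $z\in\cN(\sigma,c)$ with these two properties is not an interior point. The interior of $\cN(\sigma,c)$ then has measure zero, so it is empty.

For large $N$ let $\{y_l\}$ be the extremal with $y_0=x_0$ and $y_{N+n}=\zeta x_N$, and let $z_N\in T^*M$ be its initial point. The action of the chain $x_{-1},y_0,\dots,y_{N+n}$ exceeds the minimum for its ends by
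\[
\epsilon_N=\Delta_{0N}(z,\sigma)-\Delta_{-1,N}(z,\sigma)\longrightarrow\omega(z)-\omega(T^{-1}z)=0 .
\]
In particular $x_0$ minimizes $S(x_{-1},\cdot)+S(\cdot,y_1)$ up to an error $\epsilon_N$. By Lemma \ref{L2} the points $y_1$ stay bounded as $N\to\infty$. For any limit point $y$ the triple $x_{-1},x_0,y$ satisfies (\ref{EL}), so $y=x_1$. Hence $z_N\to z$.

Suppose that $z_N\in\cN(\sigma,c)$. Then $-c\le\Delta_{0,N+n}(z_N,-\sigma)=-\Delta_{0N}(z,\sigma)$, and therefore
\[
c\le\Delta_{-1,N}(z,\sigma)\le\Delta_{0N}(z,\sigma)\le c .
\]
So $\epsilon_N=0$, and $y_1=x_1$ by (\ref{EL}). The two extremals coincide, which contradicts (\ref{aper}). Thus $z$ is a limit of points outside $\cN(\sigma,c)$.

Finally, if the convex set $\cH(z)$ is not a point, then $z\in\cN(\sigma,c)$ for some $\sigma\ne0$ and some rational $c$. The complement of this countable union is the required $G_\delta$ set. $\Box$

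\pf{Theorem \ref{T2}}
The centre of $\Gamma$ is trivial, so an element of $\cH(z)$ is determined by its energy. By Theorem \ref{T1} we need only exclude an extremal $\{x_n\}$ with two energies $c_1<c_2$. Suppose there is one, and put $\delta=c_2-c_1$.

Conditions (i)--(iii) do not depend on the metric, so we take $\tM$ to be the hyperbolic plane. We use the Morse lemma \cite[Chapter III.H]{BH} in the following form. For each $\lambda$ there is $C_0$ such that every finite or bi-infinite sequence with
\begin{equation}\label{qg}
\lambda^{-1}|i-j|-\lambda\le\rho(y_i,y_j)\le\lambda|i-j|
\end{equation}
is within Hausdorff distance $C_0$ of the geodesic segment joining its ends, or of a complete geodesic, respectively.

\smallskip
{\em Step 1: two calibrating functions.} For $\nu=1,2$ consider Ma\~n\'e's action potential \cite{Ma}
\[
\Phi_\nu(x,y)=\inf_{N\ge1}\bigl(A_N(x,y)+c_\nu N\bigr).
\]
By (\ref{H}), the infimum for the pair $(x_i,x_j)$, $i<j$, is attained at $N=j-i$. The triangle inequality for $\Phi_\nu$ then shows that it is finite everywhere. By Lemma \ref{L2}, chains which come within $1$ of the infimum have uniformly bounded steps. Moving the last point of such a chain, we see that $\Phi_\nu(x,\cdot)$ has a Lipschitz constant $L$ independent of $x$ and $\nu$. Define
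\[
u_\nu(x)=\lim_{m\to\infty}\bigl(\Phi_\nu(x_{-m},x)-\Phi_\nu(x_{-m},x_0)\bigr).
\]
The limit exists because the sequence is non-increasing and bounded below by $-\Phi_\nu(x,x_0)$. The functions $u_\nu$ are $L$-Lipschitz and satisfy
\begin{equation}\label{D}
D_\nu(x,y):=S(x,y)+c_\nu+u_\nu(x)-u_\nu(y)\ge0,
\end{equation}
with equality on every step $(x_n,x_{n+1})$.

Let $\cU$ be the set of all pairs of $L$-Lipschitz functions which satisfy (\ref{D}). It is closed under locally uniform limits, under $\Gamma$, and under adding constants. The {\em defect} of a chain for a pair in $\cU$ is the sum of $D_1+D_2$ over its steps. If the defect is at most $\eta$ and $w$ is the second function of the pair minus the first, then subtracting $D_1$ from $D_2$ gives
\begin{equation}\label{w}
|w(y_j)-w(y_i)-\delta(j-i)|\le\eta .
\end{equation}
A chain of defect at most $1$ has bounded steps, by (iii). In view of (\ref{w}) it satisfies (\ref{qg}), with the same $\lambda$ for all pairs in $\cU$. Let $C_0$ be the corresponding constant, and fix $r$ so large that
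\begin{equation}\label{r}
\delta(r-2C_0)/\lambda>4LC_0 .
\end{equation}

{\em Step 2: a continuum of calibrated sequences.} Choose $\gamma_n\in\Gamma$ so that the points $\gamma_n^{-1}x_n$ stay bounded, and put $u^n=u\circ\gamma_n-u(x_n)\in\cU$, where $u=(u_1,u_2)$. By compactness there are $n_l$ with $n_{l+1}-n_l\to\infty$ such that
\[
\gamma_{n_l}^{-1}x_{n_l}\to o,\qquad u^{n_l}\to\bar u\in\cU\quad\text{locally uniformly}.
\]
Suppressing the index $l$, write
\[
a=n_l,\quad b=n_{l+1},\quad N=b-a,\quad \alpha=\gamma_a^{-1}\gamma_b,\quad \bar x_i=\gamma_a^{-1}x_{a+i}.
\]
Let $W$ be the function of Lemma \ref{L3}. We have
\[
u^a_\nu(\alpha y)=u^b_\nu(y)+A_N(x_a,x_b)+c_\nu N .
\]
Hence the defect for $u^a$ of a chain $y_0,\dots,y_N=\alpha y_0$ equals
\begin{equation}\label{def}
2\bigl(W(\mathbf y)-A_N(x_a,x_b)\bigr)+\sum_{\nu=1,2}(u^a_\nu-u^b_\nu)(y_0).
\end{equation}
The same number is the defect for $u^b$ of the translate of this chain by $\alpha^{-1}$.

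Put $\bar{\mathbf x}=(\bar x_0,\dots,\bar x_{N-1})$. Since $\rho(\bar x_N,\alpha\bar x_0)\to0$, we have $W(\bar{\mathbf x})-A_N(x_a,x_b)\to0$. By Lemma \ref{L3} there is a path from $\bar{\mathbf x}$ to $\alpha\bar{\mathbf x}$ on which $W<W(\bar{\mathbf x})+1/l$. By (\ref{qg}), $\rho(\bar x_0,\alpha\bar x_0)\to\infty$. So for large $l$ we may stop the path when $\rho(o,y_0)$ first equals $r$. On the stopped path the defect (\ref{def}) tends to zero uniformly as $l\to\infty$.

Pass to a subsequence for which the curves traced by $y_0$ converge in the Hausdorff metric, and their final points converge. The limit is a compact connected set $C$ containing $o$ and a point $o'$ with $\rho(o,o')=r$.

Given $y\in C$, choose configurations on the stopped paths with $y_0\to y$, and extend them backwards by $y_{-i}=\alpha^{-1}y_{N-i}$. Their steps are bounded, and both $u^a$ and $u^b$ tend to $\bar u$. A subsequence therefore converges to a bi-infinite sequence through $y$ which has zero defect for $\bar u$. From now on $w=\bar u_2-\bar u_1$.

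\smallskip
{\em Step 3: $w$ is constant on $C$.} Let $y\in C$, and let $y_\pm$ be its neighbours in such a sequence. By (\ref{D}), for every $y'$ and $\nu=1,2$,
\[
S(y,y_+)-S(y',y_+)\le\bar u_\nu(y')-\bar u_\nu(y)\le S(y_-,y')-S(y_-,y).
\]
The difference of the two bounds is a non-negative $C^2$ function of $y'$ which vanishes at $y$. Thus $|w(y')-w(y)|\le K\rho(y,y')^2$ for $y,y'\in C$, with a uniform $K$. By Lemma \ref{L4}, applied in the disc model, $w(C)$ has measure zero. It is also connected, so it is a point.

\smallskip
{\em Step 4: $w(o)\ne w(o')$.} Let $\{o_i\}$ and $\{o'_i\}$ be the sequences through $o$ and $o'$ obtained, along a common subsequence, from the two ends of the stopped paths. The approximating chains $y_0,\dots,y_N$ satisfy (\ref{qg}), and their corresponding endpoints are at most $r+1$ apart. By the Morse lemma their Hausdorff distance is at most $r+1+2C_0$. The same holds for their translates by $\alpha^{-1}$.

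By (\ref{qg}), only boundedly many indices contribute to any fixed ball about $o$, so this bound passes to the limit. Thus $\{o_i\}$ and $\{o_i'\}$ are at finite Hausdorff distance. They follow the same complete geodesic, and their Hausdorff distance is in fact at most $2C_0$.

Choose $i$ with $\rho(o',o_i)\le2C_0$. Then $|i|\ge(r-2C_0)/\lambda$. By (\ref{w}) with $\eta=0$ and by (\ref{r}),
\[
|w(o')-w(o)|\ge\delta|i|-4LC_0>0 .
\]
This contradicts Step 3. $\Box$

\medskip
The remaining two proofs follow Hopf in averaging the second variation. The usual trace over all directions is of no use in negative curvature, so we vary an orbit only along its own velocity and work at high speed. Let $d\theta$ be the normalized Liouville measure on the unit tangent bundle $SM$, and let $\varphi^s$ be the geodesic flow.

\pf{Theorem \ref{T3}}
It suffices to treat $V_0$. Fix $N\ge2$. For an extremal put $v_n=\exp_{x_n}^{-1}x_{n+1}$ and $\theta_n=v_n/|v_n|$. Equation (\ref{EL}) reads
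\[
v_{n+1}=\varphi^1v_n+\nabla V_{n+1}(x_{n+1}).
\]
For $|n|\le N$, the map $v_0\mapsto v_n$ preserves the Liouville volume of $TM$ and changes the speed by a bounded amount. Choose $v_0$ uniformly in the shell $R\le|v_0|\le2R$. Then the distribution of each $\theta_n$ tends to $d\theta$ as $R\to\infty$.

Consider the variation $\xi_n=f_n\theta_n$, with $f_n$ bounded and $f_{\pm N}=0$. The covariant Hessian of $\frac12\rho^2$ on $(\xi_n,\xi_{n+1})$ is the minimum of the index form over fields with these boundary values along the geodesic $[0,1]\to\tM$ from $x_n$ to $x_{n+1}$. The vector $\xi_n$ is tangent to this geodesic, and $\xi_{n+1}$ has a normal component of size $O(1/R)$. Interpolate the tangential components linearly, and cut off the normal one linearly over the last unit of length. The normal part costs $O(R)\cdot O(R^{-2})$. So the Hessian is at most $(f_{n+1}-f_n)^2+O(1/R)$, and Lemma \ref{L1} gives
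\begin{equation}\label{FK}
\sum_{n=-N}^{N-1}(f_{n+1}-f_n)^2+\sum_{|n|<N}\kappa_n(\theta_n)f_n^2\ge-O(1/R),
\end{equation}
where $\kappa_n(\theta)=\nabla^2V_n(\theta,\theta)$. Each $\kappa_n$ has mean zero on $SM$, because the Laplacian of $V_n$ has mean zero on $M$.

Take $f_n=1-|n|/N$ for $n\ne0$ and $f_0=1-\epsilon\kappa_0(\theta_0)$. Average (\ref{FK}) over the shell and let $R\to\infty$. Every term depends on a single $\theta_n$, and we obtain
\[
0\le\frac2N-2\epsilon\int\kappa_0^2\,d\theta+\epsilon^2\int(2\kappa_0^2+\kappa_0^3)\,d\theta .
\]
Let $N\to\infty$, and then take $\epsilon>0$ small. This gives $\nabla^2V_0=0$, so $V_0$ is constant. $\Box$

\pf{Theorem \ref{T4}}
Subtracting a function of $t$, we assume that $V(\cdot,t)$ has mean zero. Write $V_t=\partial V/\partial t$. Along a solution with velocity $v$, the index form is $I(Y)=-\int\langle\mathcal LY,Y\rangle\,dt$, where
\[
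\mathcal LY=\nabla_t^2Y+\mathrm{Rm}(Y,v)v+\nabla_Y\nabla V .
\]
As there are no conjugate points, $I\ge0$ on compactly supported fields. Differentiation of (\ref{Newton}) gives $\mathcal Lv=-\nabla V_t$, and hence
\begin{equation}\label{index}
I(fv)=\int\bigl(|v|^2\dot f^2+f^2\,dV_t(v)\bigr)\,dt .
\end{equation}

Let $X$ generate the flow on $TM\times\R/\Z$, and let $\mu$ be its invariant Liouville volume. Take a smooth compactly supported function $f$ on this space. Apply (\ref{index}) along each orbit to $f$ multiplied by a time cutoff $\chi(\cdot/\tau)$, integrate over initial points, divide by $\tau$ and let $\tau\to\infty$. The result is
\begin{equation}\label{Q}
Q(f):=\int\bigl(|v|^2(Xf)^2+f^2\,dV_t(v)\bigr)\,d\mu\ge0 .
\end{equation}

At high speed use the coordinates $\theta=v/|v|$, $t$ and $s$, where $(Rs)^2=|v|^2+2V$ and $R$ is a large parameter. Let $X_0$ generate the geodesic flow on $SM$, and let $u(\theta,t)$ be smooth and $1$-periodic in $t$. Uniformly for $s$ in compact subsets of $(0,\infty)$,
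\[
|v|=Rs+O(R^{-1}),\qquad Xs=\frac{V_t}{R^2s},\qquad Xu=Rs\,X_0u+O(1).
\]
Up to a constant factor, $d\mu=R^2|v|^{d-2}s\,ds\,d\theta\,dt$. Given $F\in C_c^\infty(0,\infty)$, put
\[
\psi=F'-F/s,\qquad f=F(s)-R^{-3}s^{-2}\psi(s)\,u(\theta,t).
\]
Then
\begin{align*}
|v|\,Xf&=R^{-1}(F'V_t-\psi X_0u)+O(R^{-2}),\\
f^2\,dV_t(v)&=F^2\,dV_t(v)-2R^{-2}s^{-1}F\psi\,u\,X_0V_t+O(R^{-4}).
\end{align*}
The term $F^2dV_t(v)$ is odd in $v$, so its integral vanishes exactly. Multiply (\ref{Q}) by $R^{2-d}$, let $R\to\infty$ and integrate by parts along $X_0$. With the norm and scalar product of $L^2(SM\times\R/\Z)$ this gives
\begin{equation}\label{lim}
\int_0^\infty\Bigl(\|F'V_t-\psi X_0u\|^2+\frac{2F\psi}{s}\langle V_t,X_0u\rangle\Bigr)s^{d-1}ds\ge0 .
\end{equation}

Let $\Pi$ be the orthogonal projection onto the functions invariant under the geodesic flow. Put $a=\|\Pi V_t\|^2$ and $b=\|V_t-\Pi V_t\|^2$. For the choice
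\[
u=-\int_0^\tau\Bigl(1-\frac\ell\tau\Bigr)V_t\circ\varphi^\ell\,d\ell
\quad\text{we have}\quad
X_0u=V_t-\frac1\tau\int_0^\tau V_t\circ\varphi^\ell\,d\ell .
\]
By the mean ergodic theorem, $X_0u\to V_t-\Pi V_t$ in $L^2$ as $\tau\to\infty$. The bracket in (\ref{lim}) tends to $aF'^2+b(2FF'/s-F^2/s^2)$, and an integration by parts in $s$ yields
\[
(d-1)\,b\int_0^\infty F^2s^{d-3}ds\le a\int_0^\infty F'^2s^{d-1}ds .
\]
The infimum of the ratio of the second integral to the first is Hardy's constant $(d-2)^2/4$. It is approached by $F=s^{1-d/2}\chi(\epsilon\log s)$ as $\epsilon\to0$. Thus, for an arbitrary metric,
\begin{equation}\label{hardy}
4(d-1)\,\|V_t-\Pi V_t\|^2\le(d-2)^2\,\|\Pi V_t\|^2 .
\end{equation}

Under either hypothesis of the theorem the right side vanishes. So $V_t(\cdot,t)$ is constant along all geodesics. It has mean zero, and therefore $V_t=0$.

Now $V$ is autonomous, and $v$ is a bounded Jacobi field along every solution. Suppose $\nabla V(x)\ne0$, and take the solution at rest at $x$ at time $0$. Let $Y_\tau=(1-t/\tau)v$ on $[0,\tau]$ and $Y_\tau=0$ elsewhere. Then $I(Y_\tau)=\tau^{-2}\int_0^\tau|v|^2dt\to0$. On the other hand, for a fixed smooth compactly supported field $Y$ with $Y(0)=\nabla_tv(0)$, the bilinear form $I(Y_\tau,Y)$ tends to $-|\nabla V(x)|^2$. This contradicts the Cauchy--Schwarz inequality for the non-negative form $I$. Hence $\nabla V=0$. $\Box$

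\section{Discussion and open questions}

\begin{enumerate}
\item We have not proved that the energy is single-valued everywhere when $d\ge3$. If $M$ admits a metric of negative curvature, the proof of Theorem \ref{T2} uses the dimension only in Lemma \ref{L4}. That lemma is false in $\R^3$. Can smoothness of $S$ replace it, as happens for closed geodesics in \cite{IK}?

\item Theorem \ref{T2} gives only a continuous integral. If $S$ is smooth, is $E$ smooth, and is $T$ the time-one map of its Hamiltonian flow?

\item Inequality (\ref{hardy}) holds for every metric, but for $d\ge3$ we could not remove the equidistribution hypothesis from Theorem \ref{T4}. In a counterexample, at least the fraction $4(d-1)/d^2$ of $\|V_t\|^2$ would be carried by first integrals of the geodesic flow.

\item Over a chaotic geodesic flow, time-periodic potentials typically produce orbits of unbounded energy. This was discovered by Mather; see \cite{GT} for a general criterion. Part 1 of Theorem \ref{T1} shows that a twist map with an unbounded orbit has conjugate points, which suggests a second route to rigidity in the uniformly hyperbolic case.

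\item Theorem \ref{T1} applies to $S=\rho^2/2$ for any metric without conjugate points. It attaches a conserved momentum to each central element of $\Gamma$. Whether this momentum always comes from a parallel vector field is the splitting problem studied in \cite{D}. On the torus it does, by \cite{BI}. The general case is not decided here.
\end{enumerate}

\end{document}
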